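\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ph}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\les}{\lesssim}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

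\begin{document}
\title{Lipschitz stability in $H^s$ of arbitrary sums of $K$ solitons
for the Benjamin-Ono equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $s>-1/2$, a solution of the Benjamin-Ono equation that starts
at $H^s$ distance $\al$ from any sum of $K$ solitons stays forever within
$O(\al)$ of one exact multisoliton, uniformly in the speeds and positions.
For ordered solitons at spacing $L$ this gives the optimal error
$\al+L^{-2}$. In $L^2$ the Lipschitz constant must grow with $K$, and it
grows at most polynomially, while a H\"older estimate holds uniformly in $K$.
\end{abstract}

\section{Introduction}

We consider sums of solitons for the Benjamin-Ono (BO) equation
\begin{equation}\label{BO}
  u_t=(Du-u^2)_x,\qquad u(0,x)=u_0(x),\qquad D=\sqrt{-\pd_x^2},
\end{equation}
where $u:\R\times\R\to\R$. The equation describes internal waves in deep
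water \cite{Ben,Ono}. It conserves the $L^2$ norm and is invariant under the
scaling $u\mapsto\la u(\la^2t,\la x)$. By a theorem of Killip, Laurens and
Vi\c{s}an \cite{KLV}, it is globally well-posed in $H^s(\R)$ for every
$s>-1/2$: the flow on smooth data extends continuously to $H^s$.

The $1$-solitons are $Q_c(x-ct-x_0)$, where
\[
  Q_c(x)=cQ(cx),\qquad Q(x)=\frac2{1+x^2},\qquad
  \int Q_c=2\pi,\qquad \int Q_c^2=2\pi c .
\]
We denote the sums of at most $K$ solitons, and all finite sums, by
\[
  \Sigma_K=\Big\{\sum_{k=1}^nQ_{c_k}(\cdot-x_k):\
  0\le n\le K,\ c_k>0,\ x_k\in\R\Big\},\qquad
  \Sigma_\infty=\bigcup_K\Sigma_K .
\]
The set $\Sigma_K$ is invariant under \eqref{BO} (see \cite{Ma,Sun}), and we
call a solution with values in $\Sigma_K$ a \emph{$K$-soliton solution}.
Our main theorem imposes no condition on the order, spacing or speeds of the
solitons, and no smallness condition.

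\begin{theorem}[Lipschitz stability of the sum of $K$ solitons]\label{T1}
Let $s>-1/2$, $K\ge1$ and $R>0$. There is $A=A(s,K,R)$ with the following
property. If $\norm{u_0}_{H^s}\le R$ and $S\in\Sigma_K$, then there is a
$K$-soliton solution $v$ such that the solution of \eqref{BO} satisfies
\begin{equation}\label{main}
  \norm{u(t)-v(t)}_{H^s}\le A\norm{u_0-S}_{H^s},\qquad\forall t\in\R .
\end{equation}
\end{theorem}

For solitons that do not collide we deduce the sharp form of the theorem of
Gustafson, Takaoka and Tsai \cite{GTT}.

\begin{theorem}[Widely spaced solitons]\label{T2}
Let $s>-1/2$ and $0<c_1^0<\dots<c_K^0$. There are $L_1,A_0,\al_0>0$ such
that if $L>L_1$, $0\le\al<\al_0$, and
\[
  \Big\|u_0-\sum_{k=1}^KQ_{c_k^0}(\cdot-x_k^0)\Big\|_{H^s}\le\al,
  \qquad x_{k+1}^0-x_k^0>L\quad(1\le k<K),
\]
then there are smooth functions $x_k(t)$ for which
\[
  \Big\|u(t)-\sum_{k=1}^KQ_{c_k^0}(\cdot-x_k(t))\Big\|_{H^s}
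  +\sum_{k=1}^K|\dot x_k(t)-c_k^0|\le A_0(\al+L^{-2}),\qquad\forall t\ge0 .
\]
For $K\ge2$, neither $\al$ nor $L^{-2}$ can be replaced by a quantity of
smaller order.
\end{theorem}

It is natural to ask whether $A$ can also be taken independent of $K$. The
answer is no, but a weaker estimate does hold uniformly. Below, $\norm\cdot$
and $\dist$ refer to $L^2(\R)$.

\begin{theorem}[Dependence on the number of solitons]\label{T3}
There are absolute constants $C,c>0$ such that the following hold.

{\rm(i)} For $s=0$, Theorem \ref{T1} holds with $A=CK^{7/2}$ for every $R$.

{\rm(ii)} For every $u_0\in L^2$ and $t\in\R$,
\begin{equation}\label{holder}
  \dist(u(t),\Sigma_\infty)\le C\norm{u_0}^{1-p}\dist(u_0,\Sigma_\infty)^p
  \quad\text{with } p=1/2 .
\end{equation}

{\rm(iii)} For every large $K$ there is a smooth solution with
\[
  \norm{u_0}\le CK,\qquad \dist(u_0,\Sigma_K)\le CK^{-1/2},\qquad
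  \sup_t\dist(u(t),\Sigma_\infty)\ge c .
\]
Thus the constant in {\rm(i)} must grow at least like $K^{1/2}$, and
\eqref{holder} fails for $p>2/3$.
\end{theorem}

We have not determined the best power of $K$ in $[1/2,7/2]$, nor the best $p$
in $[1/2,2/3]$.

Orbital stability of one soliton in $H^{1/2}$ goes back to \cite{BBSSB}. The
estimate of Theorem \ref{T2} is proved in \cite{GTT} for $s=1/2$, with
$L^{-\theta_0}$, $\theta_0<1/4$, in place of $L^{-2}$; see also Kenig and
Martel \cite{KM}. Higher conservation laws give the stability of $K$-solitons
in $H^{K/2}$ \cite{NL,LW}. The closest earlier result is due to Badreddine,
Killip and Vi\c{s}an \cite{BKV1}. They prove that the manifold of
multisolitons with prescribed eigenvalues is orbitally stable in $H^s$,
$-1/2<s\le1/2$, uniformly in the positions. Their compactness argument gives
an $\e$--$\de$ statement with no rate. Theorem \ref{T1} implies that statement
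with $\de$ proportional to $\e$ (Remark \ref{fixed}), and it is also uniform in
the eigenvalues. Asymptotic stability and soliton resolution, which concern
the limit $t\to\pm\infty$, are treated in \cite{KM,GGM,GG,BKV2,PT}. The $L^2$
closure of $\Sigma_\infty$ consists of the finite and infinite-order
multisolitons of Gassot and G\'erard \cite{GG}, so \eqref{holder} gives the
stability of that class. Pan and Tian \cite{PT} characterize the class by
equality in a trace inequality, and Lemmas \ref{gauge} and \ref{inner} below
make this quantitative.

We compare $u$ with the pure multisoliton that has the same discrete spectral
data. For the cubic NLS, Koch and Tataru \cite{KT} carried out such a
comparison using soliton addition and removal maps. Here we use instead an
exact pointwise formula for the difference. It is built on Wu's identity
\cite{Wu,BKV1} and on the commutator calculus of \cite{Sun,Ge,GG,BKV2}. The
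idea of measuring the radiation by a resolvent functional minus its eigenvalue
contributions comes from \cite{BKV1}. Theorem \ref{T3} also uses Tao's gauge
factor \cite{Tao}, a decomposition into rational atoms of Coifman--Rochberg
type \cite{CR}, and a thresholding of the atoms of the kind used in rational
approximation \cite{Pe}.

\section{The stability proof}

In this section we derive the theorems from several lemmas, which are proved
in Section 3. We write $(f,g)=\int f\bar g$,
$\hat f(\xi)=\int e^{-ix\xi}f\,dx$ and $\norm f_{H^s}=\norm{(D+1)^sf}$.
The projection onto positive frequencies is $\Pi$, and $L^2_+=\Pi L^2$,
$H^s_+=\Pi H^s$. \emph{Smooth} data are elements of $\bigcap_kH^k$, and
potentials $w$ are always real and smooth.

\subsection{Decomposition of the solution}

The Lax operator $\cL_w=D-T_w$, where $T_wf=\Pi(wf)$, is self-adjoint on
$L^2_+$. Its domain is $H^1_+$ and its essential spectrum is $[0,\infty)$.
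Its negative eigenvalues $-\mu_1<-\mu_2<\cdots$ are simple, and normalized
eigenfunctions $\ph_j$ can be chosen to satisfy Wu's identity
\begin{equation}\label{wu}
  (\Pi w,\ph_j)=\sqrt{2\pi\mu_j}.
\end{equation}
(This is rederived in Section \ref{pf1}.) We set $\mu_j=0$ if there are fewer
than $j$ negative eigenvalues. Let $\nu_w$ be the spectral measure of $\Pi w$
for $\cL_w$, and put
\[
  \nu_w^K=\nu_w-\sum_{j\le K}2\pi\mu_j\,\de_{-\mu_j}\ge0,\qquad
  \Delta_K(w)=\norm w^2-4\pi\sum_{j\le K}\mu_j=2\nu_w^K(\R).
\]
For a smooth solution $u$, let $\cB_u=i(T_{Du}-T_u^2)$, and let the unitary
operators $U(t)$ solve $U'=\cB_uU$, $U(0)=I$. Then \cite{Ge}
\[
  \cL_{u(t)}=U(t)\cL_{u_0}U(t)^*,\qquad
  \Pi u(t)=U(t)e^{it\cL_{u_0}^2}\Pi u_0 .
\]
In particular $\mu_j$, $\nu_u$ and $\Delta_K(u)$ are conserved.

Given $\mu_1>\dots>\mu_n>0$ and $\ga\in\R^n$, define an $n\times n$ matrix
$M(x)$ by
\[
  M_{jj}=\frac1{2\mu_j}-i(x-\ga_j),\qquad
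  M_{jk}=\frac1{\mu_j-\mu_k}\quad(j\ne k).
\]
With $\one=(1,\dots,1)^T$, set
\[
  a=M^{-1}\one,\qquad
  V_{\mu,\ga}=2\Re\tr M^{-1}=-2\Im\pd_x\log\det M .
\]
By Matsuno's formula (\cite{Ma}; see \cite{BKV1} for this form),
$V_{\mu,\ga+2\mu t}$ solves \eqref{BO}. For $n=0$ we put $V_{\mu,\ga}=0$.
Finally, let $\widehat{Yf}=\hat f'$ on $(0,\infty)$, for those $f\in L^2_+$
with $\hat f\in H^1(0,\infty)$.

\begin{lemma}[Decomposition of the solution]\label{dec}
Suppose that $\cL_w$ has at least $n$ negative eigenvalues. For $j\le n$ the
function $\ph_j$ lies in the domain of $Y$. Set
\[
  \ga_j=-\Im(Y\ph_j,\ph_j),\qquad
  r=\Pi w-\sum_{j\le n}\sqrt{2\pi\mu_j}\,\ph_j,\qquad
  G_j=(\cL_w+\mu_j)^{-1}r,
\]
where the inverse is taken on $\{\ph_1,\dots,\ph_n\}^\perp$. Then
\begin{equation}\label{key}
  w-V_{\mu,\ga}=2\Re\Big(r+\sum_{j\le n}a_jG_j\Big).
\end{equation}
If $w=u(t)$ is a smooth solution, then $\ga_j(t)=\ga_j(0)+2\mu_jt$.
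\end{lemma}

When $\mu_j$ is small, $G_j$ can be as large as $r/\mu_j$. The next lemma
recovers the factor $\mu_j$, however close the eigenvalues are to each other.

\begin{lemma}[Bounds on the coefficients]\label{coef}
The function $V_{\mu,\ga}$ is a sum of $n$ solitons with speeds at most
$2\mu_1$. Moreover, for every $l\ge0$,
\[
  \sum_{j\le n}\frac{\norm{a_j}^2}{\mu_j}=2\pi n,\qquad
  \norm{a_j}_{L^\infty}\le3^n\mu_j,\qquad
  \norm{\pd_x^la_j}_{L^\infty}\le l!\,(4\mu_1)^l\,9^n\mu_j .
\]
\end{lemma}

\subsection{Size of the remainder}

The first two lemmas here are essentially known (see \cite{Sun} and
\cite{KLV}).

\begin{lemma}[Sums of solitons]\label{sums}
If $S$ is a sum of $n$ solitons, then $\cL_S$ has exactly $n$ negative
eigenvalues, $\Pi S$ is in the span of their eigenfunctions, and
$S=2\pi\sum_j|\ph_j|^2$. In particular $\Delta_n(S)=0$.
\end{lemma}

\begin{lemma}[Small potentials]\label{small}
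Let $s>-1/2$. There is $\rho=\rho(s)>0$ such that if
$\norm w_{H^s}\le\rho$, then $\mu_1\le1/4$ and
\begin{equation}\label{equiv}
  \norm{(\cL_w+1)^sf}\simeq_s\norm f_{H^s},\qquad f\in L^2_+\cap H^s .
\end{equation}
There is also $\rho_1(s)\in(0,\rho/8)$ such that smooth solutions with
$\norm{u_0}_{H^s}\le\rho_1$ satisfy $\sup_t\norm{u(t)}_{H^s}\le\rho$.
\end{lemma}

\begin{lemma}[Quadratic control of the radiation]\label{rad}
Let $S\in\Sigma_K$.

{\rm(i)} For every $w$ we have $\Delta_K(w)\le\norm{w-S}^2$.

{\rm(ii)} If $\norm w_{H^s},\norm S_{H^s}\le\rho/4$, then
$\int(\la+1)^{2s}\,d\nu_w^K(\la)\les_{s,K}\norm{w-S}_{H^s}^2$.
\end{lemma}

\subsection{Choice of the multisoliton and proof of Theorem \ref{T1}}
\label{proof1}

Implicit constants here depend only on $s$ and $K$. For $\la\le1$ we have
\[
  \norm{\la u_0(\la\,\cdot)}_{H^s}\le\la^{1/2+\min(s,0)}\norm{u_0}_{H^s}.
\]
For fixed $\la$, rescaling is an isomorphism of $H^s$ that preserves
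$\Sigma_K$. So we may assume $\norm{u_0}_{H^s}<\rho_1$.

Suppose first that $u_0$ is smooth, and let $\al=\norm{u_0-S}_{H^s}$. If
$\al=0$ take $v=u$, and if $\al\ge\rho_1$ take $v=0$. In the remaining case
Lemma \ref{rad}(ii) applies to $u_0$. The measure $\nu_{u_0}^K$ has mass
$2\pi\mu_{K+1}$ at $-\mu_{K+1}$, so there is $m\simeq\al^2$ with
$\mu_{K+1}\le m$.

We discard the eigenvalues that are too small to be separated from the
radiation. At most $K$ of the $\mu_j$ lie in $(m,2m)$. Hence this interval
contains a subinterval $(\mu_*,\mu_*+\frac m{K+1})$ free of them. Let $n\le K$
be the number of $\mu_j>\mu_*$. For $j\le n$, the gaps $d_j=\mu_j-\mu_*$
satisfy
\begin{equation}\label{gap}
  d_j\ge\frac m{K+1},\qquad \frac{\mu_j}{d_j}\le2K+3 .
\end{equation}
Apply Lemma \ref{dec} to $u(t)$ with this $n$, and let
$v(t)=V_{\mu,\ga(t)}$. This is a $K$-soliton solution. The spectral measure of
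$r(t)$ for $\cL_{u(t)}$ is
\begin{equation}\label{specr}
  \nu_{u_0}^K+\sum_{n<j\le K}2\pi\mu_j\,\de_{-\mu_j}.
\end{equation}
It is independent of $t$ and supported in $[-\mu_*,\infty)$, and each $\mu_j$
in the sum is at most $2m$. By \eqref{equiv}, Lemma \ref{rad}(ii) and
\eqref{gap},
\[
  \norm{r(t)}_{H^s}\les\al,\qquad
  \norm{G_j(t)}_{H^s}\les\al/d_j\les\al/\mu_j .
\]
By Lemma \ref{coef} and $\mu_1\le1/4$, multiplication by $a_j$ has norm
$\les\mu_j$ on $H^s$. Now \eqref{key} gives \eqref{main}.

For general $u_0$, choose smooth $u_0^{(l)}\to u_0$ in $H^s$, and let
$v^{(l)}$ be the corresponding $K$-soliton solutions. Their speeds are
uniformly bounded by Lemma \ref{coef}, so they are bounded in every $H^k$,
uniformly in $l$ and $t$. By the equation and the Arzel\`a--Ascoli theorem, a
subsequence converges in $C^\infty_{\rm loc}(\R^2)$ to a solution $v$ obeying
the same bounds. At a fixed time, and along a further subsequence, each
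soliton in $v^{(l)}(t)$ tends locally uniformly to a soliton or to $0$. Thus
$v(t)\in\Sigma_K$. Since $u^{(l)}(t)\to u(t)$ in $H^s$, \eqref{main} follows
from weak lower semicontinuity of the norm. \qed

\begin{remark}\label{fixed}
Fix $\mu_1>\dots>\mu_K>0$ and take $S=V_{\mu,\ga^0}$, whose eigenvalues are
$-\mu_j$ \cite{Sun}. Let $\al=\norm{u_0-S}_{H^s}$ be small. Since
$\norm{v(0)-S}_{H^s}\les\al$, the min-max principle and \eqref{prod} show that
$v(0)$ has eigenvalues $-\mu_j'$ with $|\mu'-\mu|\les\al$. By Lemmas \ref{dec}
and \ref{sums}, $v(t)=V_{\mu',\ga(t)}$. The matrix $M^{-1}$ has norm at most
$2\mu_1$, and $M^{-1}\one$ is bounded in $L^2$. Differentiating
$V_{\mu,\ga}=2\Re\one^TM^{-1}\one$ (see \eqref{trace}) therefore shows that
$V_{\mu,\ga}$ is locally Lipschitz in $\mu$ with values in $H^s$, uniformly in
$\ga$. Hence
\[
  \sup_t\inf_\ga\norm{u(t)-V_{\mu,\ga}}_{H^s}\les_{s,\mu}\al .
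\]
This is the theorem of \cite{BKV1} with a linear bound.
\end{remark}

\subsection{Widely spaced solitons}

Here constants depend on $s$ and on the speeds $c_k^0$.

\begin{lemma}[Parameters of separated solitons]\label{sep}
There are $\e_0,L_0>0$ such that the following hold whenever
$S=\sum_{k=1}^KQ_{c_k}(\cdot-x_k)$ with $|c_k-c_k^0|\le\e_0$ and
$x_{k+1}-x_k\ge L\ge L_0$.

{\rm(i)} If $V\in\Sigma_K$ and $\norm{V-S}_{H^s}\le\e_0$, then
$V=\sum_{k=1}^KQ_{\tilde c_k}(\cdot-\tilde x_k)$ with
\[
  \sum_k\big(|\tilde c_k-c_k|+|\tilde x_k-x_k|\big)\les\norm{V-S}_{H^s}.
\]

{\rm(ii)} For $t\ge0$ the solution with data $S$ is
$\sum_kQ_{c_k(t)}(\cdot-x_k(t))$, where $c_k(t)$ and $x_k(t)$ are smooth and
\[
  |c_k(t)-c_k|+|\dot x_k(t)-c_k|\les L^{-2},\qquad
  x_{k+1}(t)-x_k(t)\ge L/2 .
\]
Moreover $\sum_kc_k(t)\to\norm S^2/2\pi$ as $t\to\infty$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T2}]
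Let $S=\sum_kQ_{c_k^0}(\cdot-x_k^0)$, and take $v$ from Theorem \ref{T1}. Then
$\norm{v(0)-S}_{H^s}\les\al$. By Lemma \ref{sep}(i), $v(0)$ is a sum of $K$
solitons with speeds $c_k^0+O(\al)$ and spacing at least $L/2$. Lemma
\ref{sep}(ii) for $v$, together with \eqref{main}, gives the estimate.

To see that the term $\al$ is needed, change one speed by a multiple of $\al$
and apply Lemma \ref{sep}(i) at $t=0$. For the term $L^{-2}$, take $u_0=S$
with $x_2^0-x_1^0=2L$. All cross terms in $\norm S^2$ are positive, and the
one between the first two solitons is $\gtrsim L^{-2}$. So
$\sum_kc_k(t)-\sum_kc_k^0\gtrsim L^{-2}$ for large $t$. Lemma \ref{sep}(i),
with $u(t)$ in the role of $S$, then gives
\[
  \inf_{y\in\R^K}\Big\|u(t)-\sum_kQ_{c_k^0}(\cdot-y_k)\Big\|_{H^s}
  \gtrsim L^{-2}. \qedhere
\]
\end{proof}

\subsection{Dependence on the number of solitons}

Here all constants are absolute. To a potential $w$ we associate
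$\psi(x)=\exp(i\int_0^xw)$.

\begin{lemma}[Gauge estimates]\label{gauge}
For every $n\ge0$ we have $\norm{(1-\Pi)\psi'}^2\le\Delta_n(w)$. If
$f\in H^1_+$ is orthogonal to the eigenfunctions $\ph_j$, $j\le n$, then
\[
  \norm{D^{1/2}(\bar\psi f)}^2\le(\cL_wf,f)+\frac{\Delta_n(w)}{2\pi}\norm f^2 .
\]
\end{lemma}

\begin{lemma}[Approximation by sums of solitons]\label{inner}
For every $w$,
\[
  \dist(w,\Sigma_\infty)^2\les\norm w\,\norm{(1-\Pi)\psi'} .
\]
\end{lemma}

\begin{lemma}[An example]\label{example}
For every large $K$ there is $w$ with
\[
  \norm w\les K,\qquad \Delta_K(w)\les1/K,\qquad
  \dist(w,\Sigma_\infty)\gtrsim1 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T3}]
(i) Since $2\mu_1\le\norm{u_0}^2/2\pi$, the limiting argument of Section
\ref{proof1} applies. So we may assume that $u_0$ is smooth and
$\al=\norm{u_0-S}>0$. By Lemma \ref{rad}(i) we can take $m=\al^2$. Choose $n$
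and $v$ as before. By \eqref{specr},
\[
  \de^2:=\norm{r(t)}^2=\tfrac12\Delta_n(u(t))\les K\al^2 .
\]
Lemma \ref{gauge} for $u(t)$ and \eqref{gap} give
\[
  \mu_j\norm{(D+\mu_j)^{1/2}(\bar\psi G_j)}^2
  \le\mu_j\Big(\frac{\de^2}{d_j}+\frac{\de^4}{d_j^2}\Big)\les K^4\al^2 .
\]
Let $q=4K$. Rescaling the Sobolev inequality
$\norm f_{L^q}\les\sqrt q\,\norm f_{H^{1/2}}$ and using $|\psi|=1$, we get
\[
  \norm{G_j}_{L^q}\les K^{5/2}\al\,\mu_j^{-1/2-1/q}.
\]
Let $1/\tilde q=1/2-1/q$ and $n_j=\norm{a_j}^2/\mu_j$. By Lemma \ref{coef},
\[
  \norm{a_j}_{L^{\tilde q}}\le\norm{a_j}^{1-2/q}(3^K\mu_j)^{2/q}
  \le\sqrt3\,(1+n_j)\,\mu_j^{1/2+1/q},\qquad \sum_jn_j\le2\pi K .
\]
Hence $\sum_j\norm{a_jG_j}\les K^{7/2}\al$, and \eqref{key} proves (i).

(ii) By continuity of the flow we may assume that $u_0$ is smooth. Let
$S\in\Sigma_K$, with $K$ arbitrary. Lemmas \ref{inner}, \ref{gauge} and
\ref{rad}(i), with the conservation laws, give
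\[
  \dist(u(t),\Sigma_\infty)^2\les\norm{u_0}\,\Delta_K(u_0)^{1/2}
  \le\norm{u_0}\,\norm{u_0-S}.
\]

(iii) Let $w(t)$ be the solution whose data $w$ is given by Lemma
\ref{example}. We use \cite[Theorem 1.5]{BKV2}: for $L^2$ data and each
eigenvalue $-\mu_j<0$, the function $w(t,\cdot+2\mu_jt)$ converges in
$L^2_{\rm loc}$ to a translate of $Q_{2\mu_j}$ as $t\to\infty$. (For our
rational $w$ this is also contained in \cite{GGM}.) Let $S_T\in\Sigma_K$ be
the sum of the corresponding solitons with $j\le K$ at time $T$. They
separate, and $\norm{w(T)}=\norm w$. Expanding the square gives
\[
  \lim_{T\to\infty}\norm{w(T)-S_T}^2=\Delta_K(w)\les1/K .
\]
Take $u_0=w(T)$ with $T$ large, so that $u(-T)=w$. For this solution
\eqref{holder} would give $1\les K^{1-3p/2}$, which forces $p\le2/3$.
\end{proof}

\section{Proofs of lemmas}

\subsection{Decomposition of the solution}\label{pf1}

\begin{proof}[Proof of Lemma \ref{dec}]
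The first step is known \cite{GG,BKV2}; we include it for completeness. For
$\eta>0$ let $Y_\eta f=\Pi(e^{-i\eta x}f)$. This is the semigroup generated by
$Y$. For smooth $b$ and $f\in H^1_+$,
\begin{equation}\label{comm}
  [Y_\eta,D]f=\eta Y_\eta f,\qquad
  [Y_\eta,T_b]f=\frac1{2\pi}\int_0^\eta\hat f(\si)\,Y_{\eta-\si}\Pi b\,d\si .
\end{equation}
Let $\cL_w\ph=-\mu\ph$ with $\mu>0$ and $\norm\ph=1$. Then
$(\xi+\mu)\hat\ph=\widehat{w\ph}$ for $\xi>0$. So $\hat\ph$ is bounded and
continuous on $[0,\infty)$, and $\mu\hat\ph(0)=(\ph,\Pi w)$. By \eqref{comm},
as $\eta\downarrow0$,
\begin{equation}\label{dq}
  (\cL_w+\mu)\frac{Y_\eta\ph-\ph}\eta\longrightarrow
  -\ph+\frac{\hat\ph(0)}{2\pi}\Pi w\quad\text{in }L^2 .
\end{equation}
Pairing with $\ph$ gives $\hat\ph(0)(\Pi w,\ph)=2\pi$. This proves \eqref{wu}.
It also shows that $-\mu$ is simple, since no eigenfunction is orthogonal to
$\Pi w$. The eigenvalue is isolated, so by \eqref{dq} the part of
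$(Y_\eta\ph-\ph)/\eta$ orthogonal to $\ph$ converges. The component along
$\ph$ converges too, as one sees by pairing with a function $\chi$ such that
$\hat\chi\in C_c^\infty(0,\infty)$ and $(\ph,\chi)\neq0$. Thus $\ph$ is in the
domain of $Y$, and
\[
  \Re(Y\ph,\ph)=-\frac{|\hat\ph(0)|^2}{4\pi}=-\frac1{2\mu}.
\]

Now put $f_j=\sqrt{2\pi\mu_j}\,\ph_j$. Then $\hat f_j(0)=2\pi$, and
\eqref{dq} reads
\[
  (\cL_w+\mu_j)Yf_j=\Pi w-f_j=\sum_{k\ne j}f_k+r,
\]
where $k$ runs over $\{1,\dots,n\}$. Therefore
\[
  Yf_j=-\Big(\frac1{2\mu_j}+i\ga_j\Big)f_j
  +\sum_{k\ne j}\frac{f_k}{\mu_j-\mu_k}+G_j .
\]
On the other hand, integration by parts in the Fourier inversion formula gives
$Yf_j=-ixf_j-1$. Comparing the two expressions,
\[
  \sum_kM_{kj}(x)f_k(x)=1+G_j(x),\qquad j\le n .
\]
Multiply by $a_j$ and sum. Since $Ma=\one$, we obtain
\[
  \Pi w-r=\sum_kf_k=\one^Ta+\sum_ja_jG_j .
\]
Write $\mu$ also for $\diag(\mu_j)$. By inspection,
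\begin{equation}\label{alg}
  M+M^*=\mu^{-1},\qquad \mu M-M\mu=\one\one^T-I .
\end{equation}
The second identity gives
\begin{equation}\label{trace}
  \one^Ta=\tr(M^{-1}\one\one^T)=\tr M^{-1}.
\end{equation}
Since $w=2\Re\Pi w$, \eqref{key} follows.

For the time dependence take $\ph(t)=U(t)\ph_j(0)$; its phase does not affect
$\ga_j$. We have $\frac d{dt}(Y_\eta\ph,\ph)=([Y_\eta,\cB_u]\ph,\ph)$. Write
$[Y_\eta,T_u^2]=[Y_\eta,T_u]T_u+T_u[Y_\eta,T_u]$, and use \eqref{comm} and
$\widehat{T_u\ph}(0+)=\mu_j\hat\ph(0)$. This gives
\[
  \frac1\eta([Y_\eta,\cB_u]\ph,\ph)\longrightarrow
  \frac{i\hat\ph(0)}{2\pi}\big((\cL_u-\mu_j)\Pi u,\ph\big)=-2i\mu_j ,
\]
boundedly on compact time intervals. Integrating in time, we conclude that
$\ga_j(t)-\ga_j(0)=2\mu_jt$.
\end{proof}

\subsection{Bounds on the coefficients}

\begin{proof}[Proof of Lemma \ref{coef}]
Write $M(x)=-i(x-Z)$. By \eqref{alg}, $\frac1{2i}(Z-Z^*)=-\frac12\mu^{-1}$. So
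the eigenvalues of $Z$ are $\bar z_k=x_k-iy_k$ with $y_k\ge1/(2\mu_1)$, and
\begin{equation}\label{poles}
  V_{\mu,\ga}=2\Re\sum_k\frac i{x-\bar z_k}=\sum_kQ_{1/y_k}(x-x_k).
\end{equation}
By \eqref{alg} and \eqref{trace},
\[
  \sum_j\frac{|a_j|^2}{\mu_j}=a^*(M+M^*)a=2\Re\one^Ta=V_{\mu,\ga}.
\]
Integration gives the first identity.

Fix $x$, and let $b=\mu^{-1}a=(M\mu)^{-1}\one$ and $\omega=1+\one^Tb$. Since
$\mu M+I=M\mu+\one\one^T$, we have
\[
  (\mu M+I)b=\omega\one,\qquad \det(\mu M+I)=\omega\det(\mu M).
\]
The matrix $\mu M$ is similar to $\mu^{1/2}M\mu^{1/2}$, whose Hermitian part
is $\frac12I$. Its eigenvalues are therefore $\frac12+ih_k$ with $h_k$ real,
and
\[
  |\omega|=\prod_k\frac{|3/2+ih_k|}{|1/2+ih_k|}\le3^n .
\]
Also $\mu M+M^*\mu=\one\one^T$ by \eqref{alg}. Taking the real part of
$b^*(\mu M+I)b=\omega\,b^*\one$, we find
\[
  \tfrac12|\omega-1|^2+|b|^2=|\omega|^2-\Re\omega,
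  \quad\text{that is,}\quad 2|b|^2=|\omega|^2-1 .
\]
Thus $|b_j|\le3^n$ on $\R$.

Each $b_j$ is a polynomial of degree less than $n$ divided by
$\prod_k(x-\bar z_k)$. Let $\theta(z)=\prod_k(z-z_k)/(z-\bar z_k)$. The
maximum principle gives $|b_j|\le3^n$ in the upper half-plane and
$|b_j/\theta|\le3^n$ in the lower one. For $-1/(4\mu_1)\le\Im z\le0$, each
factor of $\theta$ has modulus at most $3$. So $|b_j|\le9^n$ for
$\Im z\ge-1/(4\mu_1)$, and Cauchy's estimates finish the proof.
\end{proof}

\subsection{Size of the remainder}

\begin{proof}[Proof of Lemma \ref{sums}]
Let $z_k=x_k+i/c_k$, and let $\theta$ be the Blaschke product above. Then
$\theta'=iS\theta$, so $\cL_S(\theta f)=\theta Df$ for $f\in H^1_+$. The
orthogonal complement $E$ of $\theta L^2_+$ consists of the functions
$P/\prod_k(x-\bar z_k)$ with $\deg P<n$. It is invariant under $\cL_S$, and it
contains $\Pi S=\sum_ki/(x-\bar z_k)$. For $0\ne f\in E$ the function
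$\bar\theta f$ has only negative frequencies, so
\[
  (\cL_Sf,f)=(-i\pd_x(\bar\theta f),\bar\theta f)<0 .
\]
Thus $E$ is the negative spectral subspace. It has the orthonormal basis
\[
  e_k=\frac{(\pi c_k)^{-1/2}}{x-\bar z_k}\prod_{l<k}\frac{x-z_l}{x-\bar z_l},
  \qquad 2\pi|e_k|^2=Q_{c_k}(x-x_k).
\]
Finally, $\sum_k|e_k|^2$ does not depend on the choice of orthonormal basis.
\end{proof}

\begin{proof}[Proof of Lemma \ref{small}]
We use the standard product estimate
\begin{equation}\label{prod}
  \norm{wf}_{H^\si}\le C_s\norm w_{H^s}\norm f_{H^{\si+1}},\qquad
  -1-s\le\si\le s .
\end{equation}
(The case $\si=s$ holds because $s+1>1/2$; the others follow by duality and
interpolation.) Take $\rho=1/(4C_s)$. For $\si$ in this range, $\cL_w+1$ is an
isomorphism from $H^{\si+1}_+$ to $H^\si_+$, and both it and its inverse have
norm at most $4/3$. The case $\si=-1/2$ of \eqref{prod} gives
\begin{equation}\label{form}
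  \tfrac34(D+1)\le\cL_w+1\le\tfrac54(D+1).
\end{equation}
So $\mu_1\le1/4$. By the L\"owner--Heinz inequality, \eqref{equiv} holds with
any exponent in $[-1/2,1/2]$ in place of $s$. The isomorphisms allow us to
raise the exponent by one at a time until we reach $s$.

As long as $\norm{u(t)}_{H^s}\le\rho$, \eqref{equiv} gives
$\norm{u(t)}_{H^s}^2\simeq\int(\la+1)^{2s}d\nu_{u_0}\simeq\norm{u_0}_{H^s}^2$.
The last assertion follows by continuity in $t$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{rad}]
Let $-\mu_j^S$ and $\ph_j^S$ be the negative eigenvalues and the
eigenfunctions of $\cL_S$. There are at most $K$ of them.

(i) By the min-max principle and Lemma \ref{sums},
\[
  4\pi\sum_{j\le K}\mu_j\ge-4\pi\sum_j(\cL_w\ph_j^S,\ph_j^S)
  =\norm S^2+2\int(w-S)S=\norm w^2-\norm{w-S}^2 .
\]

(ii) We may assume $\al=\norm{w-S}_{H^s}>0$. Put
$w_\tau=S+\tau(w-S)/\al$ for $|\tau|\le\rho/2$. Lemma \ref{small} applies to
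$w_\tau$, and $w_\al=w$. Write $\mathcal R_w=(\cL_w+1)^{-1}$ and
$g(t)=t/(1-t)$, and define
\[
  p_j(\tau)=-(\cL_{w_\tau}\ph_j^S,\ph_j^S),\qquad
  \Phi(\tau)=(\mathcal R_{w_\tau}\Pi w_\tau,\Pi w_\tau)
  -2\pi\sum_jg(p_j(\tau)).
\]
The function $g$ is convex and increasing on $(-\infty,1)$. Apply Jensen's
inequality and the min-max principle to the compression of $-\cL_{w_\tau}$ to
the span of the $\ph_j^S$. This gives
$\sum_jg(p_j)\le\sum_{j\le K}g(\mu_j(w_\tau))$, and hence
\[
  \Phi(\tau)\ge\int\frac{d\nu_{w_\tau}^K(\la)}{\la+1}\ge0 .
\]
By Lemma \ref{sums}, $\Phi(0)=0$. It follows that $\Phi'(0)=0$.

By \eqref{prod} and \eqref{form}, each $p_j$ is affine in $\tau$, has bounded
slope, and is at most $1/4$. By the resolvent identity, $\mathcal R_{w_\tau}$
and its first two $\tau$-derivatives are bounded from $H^{-1/2}_+$ to
$H^{1/2}_+$. So $|\Phi''|\les1$ and $\Phi(\al)\les\al^2$. This controls the
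part of the integral over $\la\le1$.

For $\la\ge1$, use the rational function
\[
  P(\la)=\prod_j\frac{\la+\mu_j^S}{\la+1}
  =\prod_j\Big(1-\frac{1-\mu_j^S}{\la+1}\Big).
\]
It satisfies $P(\cL_S)\Pi S=0$, and $P\ge2^{-K}$ on $[1,\infty)$. The
operators $\mathcal R_w$ and $\mathcal R_S$ are bounded on $H^s_+$. Their
difference $\mathcal R_wT_{w-S}\mathcal R_S$ has norm $\les\al$ there. Hence
$\norm{P(\cL_w)\Pi w}_{H^s}\les\al$, and \eqref{equiv} gives
$\int_{\la\ge1}(\la+1)^{2s}d\nu_w\les\al^2$.
\end{proof}

\subsection{Parameters of separated solitons}

\begin{proof}[Proof of Lemma \ref{sep}]
(i) The speeds of the solitons in $V$ are bounded. Indeed, suppose
$V\ge Q_c(\cdot-y)$ with $c\ge1$, and test against a nonnegative bump function
$\chi(c(\cdot-y))$. This gives $1\les c^{-1/2-\min(s,0)}\norm V_{H^s}$.

Consider any sequence of pairs $(S,V)$ with $\e_0\to0$ and $L_0\to\infty$.
Then $V(\cdot+x_k)$ converges weakly to $Q_{c_k^0}$. Along a subsequence, each
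of its solitons tends to a soliton or to $0$. Comparing poles, we see that one
of them tends to $Q_{c_k^0}$. Different $k$ give different solitons of $V$,
and $V$ has at most $K$ of them. So $V$ has the stated form, and its
parameters are as close to those of $S$ as we wish once $\e_0$ and $1/L_0$ are
small.

Now take the $2K$ derivatives of $S$ with respect to $c_k$ and $x_k$. As
$L\to\infty$, their Gram matrix in $H^s$ approaches a diagonal matrix that is
bounded below. Taylor's formula then gives the linear bound.

(ii) By Lemma \ref{sums}, $f_k=\Pi Q_{c_k}(\cdot-x_k)$ is an eigenfunction for
the $k$-th soliton alone, with eigenvalue $-c_k/2$. Hence
$\norm{(\cL_S+c_k/2)f_k}\les1/L$. Label the $K$ numbers $\mu_k$ of $S$ in
increasing order. Then $2\mu_k=c_k+O(1/L)$, so they are uniformly separated.

By Lemmas \ref{dec} and \ref{sums} the solution is $V_{\mu,\ga+2\mu t}$. By
\eqref{poles}, the numbers $x_k(t)-i/c_k(t)$ are the eigenvalues of
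\[
  Z(t)=\diag\Big(\ga_k+2\mu_kt-\frac i{2\mu_k}\Big)+E,
\]
where $E$ is a fixed Hermitian matrix of norm $O(1)$ with zero diagonal. Every
eigenvalue is within $O(1)$ of a diagonal entry. At $t=0$ the eigenvalues are
at least $L$ apart, so $\ga_{\si(k)}=x_k+O(1)$ for some permutation $\si$.

Suppose that the diagonal entries of $Z(t)$ are at least $\ell\gg1$ apart.
Then exactly one eigenvalue $\zeta_k$ lies near the $k$-th entry. It has left
and right eigenvectors whose $k$-th component is $1$ and whose other
components are $O(1/\ell)$. Both $\frac1{2i}(Z-Z^*)=-\frac12\mu^{-1}$ and
$\dot Z=2\mu$ are diagonal. Evaluating them on these vectors, we get
\begin{equation}\label{zeta}
  \Im\zeta_k=-\frac1{2\mu_k}+O(\ell^{-2}),\qquad
  \dot\zeta_k=2\mu_k+O(\ell^{-2}).
\end{equation}
At $t=0$ this gives $c_k=2\mu_{\si(k)}+O(L^{-2})$, so $\si$ is the identity.
Consequently, for $t\ge0$ the diagonal entries are ordered, and
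$\ell\ge L-O(1)+ct$ with $c>0$. All the claims now follow from \eqref{zeta}
and $4\pi\sum_k\mu_k=\norm S^2$.
\end{proof}

\subsection{Gauge estimates}

\begin{proof}[Proof of Lemma \ref{gauge}]
We may assume $\mu_n>0$ or $n=0$. Let $Tf=D^{1/2}(1-\Pi)(\bar\psi f)$. For
$f\in H^1_+$,
\[
  (\cL_wf,f)=(-i\pd_x(\bar\psi f),\bar\psi f)
  =\norm{D^{1/2}\Pi(\bar\psi f)}^2-\norm{Tf}^2 .
\]
In particular $\norm{T\ph_j}^2\ge\mu_j$, and
\begin{equation}\label{half}
  \norm{D^{1/2}(\bar\psi f)}^2=(\cL_wf,f)+2\norm{Tf}^2 .
\end{equation}
Away from the origin, $\hat\psi(\zeta)=\widehat{\psi'}(\zeta)/(i\zeta)$. The
Fourier kernel of $T$, from frequency $\xi>0$ to frequency $-\eta<0$, is
$\eta^{1/2}\,\overline{\hat\psi(\xi+\eta)}/2\pi$. Therefore its
Hilbert--Schmidt norm satisfies
\[
  4\pi\norm T_{HS}^2=\frac1{2\pi}\int_0^\infty\zeta^2|\hat\psi(\zeta)|^2d\zeta
  =\norm{\Pi\psi'}^2=\norm w^2-\norm{(1-\Pi)\psi'}^2 .
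\]
If $f$ is a unit vector orthogonal to $\ph_1,\dots,\ph_n$, then
$\sum_{j\le n}\mu_j+\norm{Tf}^2\le\norm T_{HS}^2$. That is,
\[
  \norm{(1-\Pi)\psi'}^2+4\pi\norm{Tf}^2\le\Delta_n(w).
\]
Together with \eqref{half}, this proves both claims.
\end{proof}

\subsection{Approximation by sums of solitons}

\begin{proof}[Proof of Lemma \ref{inner}]
Let $\de=\norm{(1-\Pi)\psi'}\le\norm w$. We expand $(1-\Pi)\psi'$ in rational
atoms. Some of them are removed by a Blaschke product, and the others add up
to a uniformly small function. We assume $\de>0$; if $\de=0$, Step 3 applies
with $b=0$ and $B=1$.

\emph{Step 1: atoms.} Fix a small absolute constant $h\in(0,1)$. To each
interval $J=2^jh\,[k,k+1)$, $j,k\in\mathbb Z$, attach
\[
  y_J=2^j,\qquad z_J=2^j(kh+i),\qquad k_J(x)=\frac{y_J^2}{(x-\bar z_J)^2}.
\]
For $f\in L^2_+$ and $l=2,3$, Plancherel's theorem gives
$\sum_j2^{2lj}\norm{f^{(l)}(\cdot+i2^j)}^2\simeq\norm f^2$. Replacing a
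function $F$ by its left endpoint value on each interval of length $2^jh$
changes it by at most $2^jh\norm{F'}$ in $L^2$. So for $h$ small,
\[
  \sum_Jy_J^5|f''(z_J)|^2\simeq\norm f^2 .
\]
By Cauchy's formula, this says that $\{y_J^{1/2}k_J'\}$ is a frame of $L^2_+$.
Consequently
\[
  \overline{(1-\Pi)\psi'}=\sum_Jc_Jk_J',\qquad
  \sum_J\frac{|c_J|^2}{y_J}\les\de^2,
\]
and every subseries converges in $L^2$ to a function of norm $\les\de$.

\emph{Step 2: selection.} Let $\cM$ be the uncentered maximal operator, and
put
\[
  g=\Big(\sum_J|c_J|^2y_J^{-2}1_J\Big)^{1/2},\qquad
  g^*=\big(\cM(g^{3/2})\big)^{2/3}.
\]
Then $\norm{g^*}\les\norm g\les\de$, and
$|c_J|\le y_J\inf_Jg\le y_J\inf_Jg^*$. For $\si>0$ define
\[
  \cT=\{J:\ y_J\inf_Jg^*>\si\},\qquad
  W=\sum_{J\in\cT}Q_{1/y_J}(\cdot-\Re z_J).
\]
We claim that
\begin{equation}\label{claims}
  \norm W\les\de/\si,\qquad
  \sup_x\sum_{J\notin\cT}|c_Jk_J(x)|\les\si .
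\end{equation}
Summing a geometric series gives
$\sum_{J\in\cT}y_J^{-1}1_J\le2g^*/\si$. So for $f\ge0$,
\[
  \int fW\les\sum_{J\in\cT}\inf_J\cM f
  \les\frac1\si\int g^*\,\cM f\les\frac\de\si\norm f,
\]
which is the first bound.

For the second, fix $x$ and choose $\ell>0$ with
$\ell^{1/3}\norm g_{L^{3/2}(x-\ell,x+\ell)}=\si$. We have
\[
  |c_Jk_J(x)|\les\int_Jg(x')\frac{y_J^2}{(x-x')^2+y_J^2}\,dx' .
\]
By H\"older's inequality, the terms with $|x-z_J|\le\ell/2$ therefore
contribute at most a constant times
\[
  \int_{|x-x'|\le\ell}g(x')\log\frac{4\ell}{|x-x'|}\,dx'\les\si .
\]
Next let $d=2^l\ell$ with $l\ge0$, and consider those $J\notin\cT$ with
$d/2<|x-z_J|\le d$. Averaging over $(x-2d,x+2d)$ gives
$\inf_Jg^*\gtrsim\si d^{-2/3}\ell^{-1/3}$. Since $J\notin\cT$, it follows that
$y_J\les2^{-l/3}d$. At height $y$ there are $O(d/y)$ such intervals. Each
contributes $O(\si y^2/d^2)$, because $|c_J|\le\si$. Their total is
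$O(2^{-l/3}\si)$, and summing over $l$ proves \eqref{claims}.

Let $b=\sum_{J\notin\cT}c_Jk_J$. Then $|b|\les\si$ and $\norm{b'}\les\de$. We
take $\si=c(\de/\norm w)^{1/2}$, with an absolute constant $c$ so small that
$|b|\le1/2$. Since $W\in L^2$, the points $z_J$, $J\in\cT$, satisfy the
Blaschke condition, and $\sum_{J\in\cT}1/y_J<\infty$. So the Blaschke product
$B$ with double zeros at these points is analytic across $\R$, and $B'=2iWB$
there.

\emph{Step 3: factorization.} Put $\Psi=\psi-\bar b$, so that
$\Psi'=\Pi\psi'+\sum_{J\in\cT}\bar c_J\bar k_J'$. Truncate this series after
$N$ terms, and let $\Psi_N$ be the primitive with $\Psi_N(0)=\Psi(0)$. A
primitive of a function in $L^2_+$ is holomorphic in the upper half-plane and
is $O(1+|z|^{1/2})$ there. The factor $B$ cancels the poles of the $\bar k_J$.
Hence $B\Psi_N/(x+i)^2\in L^2_+$. Since
$|\Psi_N-\Psi|\le|x|^{1/2}\norm{\Psi_N'-\Psi'}$, we may pass to the limit and
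obtain $B\Psi/(x+i)^2\in L^2_+$. As $B\Psi$ is bounded on $\R$, it is the
boundary value of a bounded holomorphic function.

Write $\Psi=\psi e^F$, where $F=\log(1-\bar\psi\bar b)$. Then $F$ is bounded
and $\norm{F'}\les\si\norm w+\de$. We use the inner-outer factorization
\cite{Ga}. The outer factor of $B\Psi$ has modulus $e^{\Re F}$, and its
argument is the conjugate function of $\Re F$. The inner factor therefore has
boundary values $e^{i\Theta}$, where
\[
  V:=\Theta'=w+2W+\Im F'-\cH\Re F'\in L^2
\]
and $\cH$ is the Hilbert transform. An inner function with continuous boundary
values on $\R$ extends analytically across $\R$. It is then the product of
$e^{i\kappa z}$, $\kappa\ge0$, and a Blaschke product. Thus $V$ is the sum of
$\kappa$ and a finite or infinite series of solitons. All terms are
nonnegative and $V\in L^2$, so $\kappa=0$ and the series converges in $L^2$
(compare \cite[Appendix A]{GG}). We conclude that
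\[
  \dist(w,\Sigma_\infty)\le\norm{V-w}\les\frac\de\si+\si\norm w+\de
  \les(\de\norm w)^{1/2}. \qedhere
\]
\end{proof}

\subsection{The example}

\begin{proof}[Proof of Lemma \ref{example}]
Let $z=(x-i)/(x+i)=e^{i\vartheta}$ with $0<\vartheta<2\pi$. Then
$d\vartheta=Q\,dx$ and $Q=1-\cos\vartheta$. The functions
$e_n=z^n/(\sqrt\pi(x+i))$, $n\ge0$, are orthonormal in $L^2_+$. They satisfy
$2\pi|e_n|^2=Q$ and
\[
  De_n=\Big(n+\frac12\Big)e_n-\frac{n+1}2e_{n+1}-\frac n2e_{n-1}.
\]
Let $N=K+1$ and $\tau=1/K$. For $0\le n<K$ put
$f_n=e_n\cos\tau+e_{n+N}\sin\tau$; these functions are orthonormal. Define
\[
  w=2\pi\sum_{n<K}|f_n|^2=KQ\,(1+\sin2\tau\cos N\vartheta).
\]
Direct computation gives
\[
  \norm w^2=\pi K^2(2+\sin^22\tau),\qquad
  \sum_{n<K}(Df_n,f_n)=\frac{K^2}2+KN\sin^2\tau .
\]
By the min-max principle,
\[
  \Delta_K(w)\le\norm w^2+4\pi\sum_{n<K}(\cL_wf_n,f_n)
  =4\pi K\sin^2\tau\,(1+K\sin^2\tau)\le\frac{8\pi}K .
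\]

Let $V\in\Sigma_\infty$, $d=\norm{V-w}$ and $H(x)=\int_0^x(V-w)$. The function
$\psi e^{iH}=\exp(i\int_0^xV)$ is a finite Blaschke product in the variable
$z$. Up to a constant of modulus one, $z\psi=\Phi(N\vartheta)$, where
\[
  \Phi(t)=e^{i(t+\kappa\sin t)},\qquad
  \kappa=\frac KN\sin2\tau\simeq\frac1K .
\]
Cauchy's theorem therefore gives
\begin{equation}\label{zero}
  \int_0^{2\pi}\Phi(N\vartheta)\,e^{iH}(1-z)^2\,d\vartheta=0 .
\end{equation}
The mean of $\Phi$ is $\Phi_0=-\kappa/2+O(\kappa^2)$. Since
$|H(x)|\le d|x|^{1/2}$, it contributes $\Phi_0(2\pi+O(d))$ to \eqref{zero}.

The function $\Phi-\Phi_0$ has periodic first and second primitives, bounded
uniformly in $K$. Integrate its contribution by parts. The term in which the
derivative falls on $e^{iH}$ is $O(d/N)$, because $\int|H'||1-z|\,dx\les d$. A
second integration by parts shows that the other term is $O((1+d)/N^2)$. There
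are no boundary terms, since $(1-z)^2$ vanishes to second order at
$\vartheta=0$ and $\vartheta=2\pi$.

If $d$ is less than a small absolute constant, \eqref{zero} now yields
$1/K\les d/K+1/K^2$. Hence $d\gtrsim1$ for large $K$.
\end{proof}

\end{document}
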